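# Pole-free real solutions of Painlevé IV and its higher analogues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the real solutions with finitely many real poles of the symmetric fourth Painlevé equation and of all its higher analogues of type $A_{2g}$, for all nonresonant real parameters. Such a solution corresponds to a point of a simplex together with a factorization of a polynomial of degree $2g$. From these data we count the real poles exactly and decide which solutions are pole-free. We then obtain, for every odd period, the oscillator-like Schrödinger potentials predicted by Veselov and Shabat. The same method proves that the Clarkson–McLeod solutions are pole-free in the conjectured range, and counts their real poles outside it.

## 1. Introduction

### 1.1 The equations

Let $N=2g+1\ge3$. Let $e=(e_j)_{j\in\mathbb Z}$ be real with $e_{j+N}=e_j+1$, and put $\alpha_j=e_{j+1}-e_j$. The periodic dressing chain [VS] is

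$$(w_j+w_{j+1})'=w_{j+1}^2-w_j^2+\alpha_j,\qquad w_{j+N}=w_j,\qquad \sum w_j=\frac x2. \tag{1}$$

Unmarked sums and products run over $0\le j<N$. In the variables $f_j=w_j+w_{j+1}$, this is the Noumi–Yamada system of type $A_{2g}^{(1)}$ [NY]. For $N=3$, the function $q(\xi)=-\sqrt2 f_0(\sqrt2\xi)$ solves Painlevé IV,

$$q''=\frac{q'^2}{2q}+\frac32q^3+4\xi q^2+2(\xi^2-a)q+\frac bq,\qquad a=\alpha_2-\alpha_1,\quad b=-2\alpha_0^2. \tag{2}$$

Every solution $q\not\equiv0$ with $a$ real and $b\le0$ arises in this way.

With $A_j=\partial_x+w_j$, system (1) says that the operators $L_j=-\partial_x^2+u_j$, where $u_j=w_j^2-w_j'+e_j$, satisfy

$$L_j=A_j^*A_j+e_j,\qquad L_{j+1}=A_jA_j^*+e_j,\qquad L_{j+N}=L_j+1 .$$

A *real solution* is a solution that is meromorphic near $\mathbb R$ and real on $\mathbb R$. It is *pole-free* if it has no real poles.

### 1.2 Previous results

Isomonodromy methods describe solutions of (2) near infinity [IK, K]. These asymptotic results do not count poles at finite distance. Three problems have remained open for this reason.

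* **Clarkson–McLeod solutions.** Clarkson and McLeod [CM] conjectured that a one-parameter family of decaying solutions exists on the whole line up to a critical value of the parameter. The asymptotic part was proved in [Ab, IK, WZ, XXZ]. Apart from the explicitly solvable cases [BCHM], absence of poles was known only numerically, and it is recorded as open in [XXZ].
* **General real solutions of Painlevé IV.** Schiff and Twiton [ST] obtained pole-free solutions and restrictions on pole sequences, under an unproved dynamical assumption. Roffelsen and Stokes [RS] counted the real poles of the generalized Okamoto rational solutions.
* **Higher periods.** Veselov and Shabat [VS] predicted that odd chains with $\alpha_j>0$ give smooth potentials $x^2/(4N^2)+O(x)$ whose spectrum consists of $N$ arithmetic progressions; see also [Ad]. I know of no existence theorem or classification for general parameters when $N\ge5$.

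For Painlevé VI, real poles were counted by a different method in [EG].

### 1.3 Results

Put $z_j=e^{2\pi ie_j}$ and $\Delta(z)=\prod(z-z_j)$. Call $e$ *nonresonant* if $z_0,\dots,z_{N-1}$ are distinct. In that case, let $\mathcal P(e)$ be the set of pairs $(P_+,P_-)$ of monic complex polynomials of degree $g$ such that

$$\frac{P_+(z)P_-(z)}{\Delta(z)}=\sum\frac{t_j}{z-z_j}\qquad\text{with all }t_j\ge0 .$$

Necessarily $\sum t_j=1$. An element of $\mathcal P(e)$ is thus a point $t$ of the $2g$-simplex, together with a division of the $2g$ zeros of the numerator into an ordered pair of groups of $g$. Extend $t_j$ periodically in $j$, and put

$$I_j(\lambda)=\#\{i<j: e_i>\lambda\}.$$

Call $n$ a *record* if $e_n>e_i$ for all $i<n$.

In Section 2 we attach to each real solution two monic polynomials $P_\pm$ of degree $g$, whose coefficients are first integrals of (1).

**Theorem 1.** *Let $e$ be nonresonant.*

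*(a) The map $w\mapsto(P_+,P_-)$ is a bijection from the real solutions with finitely many real poles onto $\mathcal P(e)$.*

*(b) The real poles of such a solution are simple, with integer residues. Hence at each real $x_0$ we have $u_j=m(m+1)(x-x_0)^{-2}+O(|x-x_0|^{-1})$ for an integer $m\ge0$. Let $\nu_j$ be the sum of $\lceil m/2\rceil$ over all real $x_0$. Then*

$$\nu_j=\#\{n\ge j:\ t_n>0\ \text{ and }\ I_j(e_n)\text{ is odd}\}. \tag{3}$$

*(c) Such a solution is pole-free if and only if $t_n=0$ for every $n$ that is not a record.*

Records always exist, so pole-free solutions always exist. If all $\alpha_j>0$, every index is a record. In that case every real solution has either no real poles or infinitely many.

For $N=3$, the solution $q$ of (2) has exactly $\nu_2$ real poles of residue $+1$ and $\nu_0$ of residue $-1$. By the Siebeck–Marden theorem, the zeros of $P_\pm$ are then the foci of a possibly degenerate ellipse inscribed in the triangle $z_0z_1z_2$.

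**Theorem 2.** *Let $e$ be nonresonant, and let $w$ be a real solution with finitely many real poles. Put $\varepsilon_j^\pm=1$ if $P_\pm(z_j)\ne0$, and $\varepsilon_j^\pm=-1$ otherwise.*

*(a) If $w$ is pole-free, the spectrum of $L_j$ in $L^2(\mathbb R)$ is $\{e_n:n\ge j,\ t_n>0\}$.*

*(b) The asymptotics*

$$w_j=\frac{x}{2N}+O(1),\qquad u_j=\frac{x^2}{4N^2}+O(|x|)\qquad\text{for all }j$$

*hold as $x\to\pm\infty$ if and only if $\varepsilon_j^\pm=1$ for all $j$.*

*(c) If $w$ is pole-free, then $\displaystyle\int_0^xw_j=\frac{\varepsilon_j^\pm\,x^2}{4\sum_i\varepsilon_i^\pm}+O(\log|x|)$ as $x\to\pm\infty$.*

So for every odd $N$ and all $\alpha_j>0$, the interior of the simplex gives a $2g$-parameter family of potentials with the Veselov–Shabat spectrum and asymptotics. Its boundary gives all the remaining pole-free solutions.

Now take $a=2\alpha$ and $b=0$ in (2), which is a resonant case. The Clarkson–McLeod solution $q(\xi;\alpha,\kappa)$ is defined by $q\sim\kappa D^2_{\alpha-1/2}(\sqrt2\xi)$ as $\xi\to+\infty$, where $D_\mu$ is the parabolic cylinder function. Put $\kappa^*=1/(\sqrt\pi\,\Gamma(\alpha+\frac12))$.

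**Theorem 3.** *Let $\alpha-\frac12\notin\mathbb Z$, $\kappa\neq0$, and $r=\max(0,\lfloor\frac12-\alpha\rfloor)$. If $0<\kappa/\kappa^*\le1$, then $q$ has exactly $r$ real poles: $\lceil r/2\rceil$ of residue $-1$ and $\lfloor r/2\rfloor$ of residue $+1$. Otherwise it has infinitely many.*

*In particular, $q$ is pole-free if and only if $\alpha>-\frac12$ and $0<\kappa\le\kappa^*$.*

Other resonant parameters, and the range $b>0$ of (2), are not classified here.

**Method.** The polynomials $P_\pm$ encode the Birkhoff connection matrix [B] of a difference equation in the spectral parameter. Regularity near $\pm\infty$ forces their zeros into the closed unit disc. That condition gives a Herglotz property at every finite $x$, and the Herglotz property prevents blow-up. The weight $\lceil m/2\rceil$ and the form of (3) were suggested by the Krein–Adler theorem and by the count of negative squares in [GN].

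## 2. The first integrals

In Sections 2–4, resonance is allowed unless stated otherwise. Fix $w\in\mathbb R^N$ and set $x=2\sum w_j$. Put

$$F_j(\lambda)=\begin{pmatrix}w_j&-1\\ \lambda-e_j-w_j^2&w_j\end{pmatrix},\qquad \det F_j=\lambda-e_j,\qquad M=F_0\cdots F_{N-1}.$$

Along a solution of (1), $F_j$ is the action of $A_j^*$ on the Cauchy data $(y,y')^T$ of solutions of $L_{j+1}y=\lambda y$. Hence

$$M'=U(\lambda)M-MU(\lambda-1),\qquad U(\lambda)=\begin{pmatrix}0&1\\u_0-\lambda&0\end{pmatrix}. \tag{4}$$

The matrix $F_j$ sends the line of slope $m_{j+1}$ to the line of slope $m_j$ when

$$(m_j+w_j)(w_j-m_{j+1})=\lambda-e_j. \tag{5}$$

We shall use the following consequence of Fourier expansion.

(∗) An entire function with $\phi(\lambda+1)=-\phi(\lambda)$ and subexponential growth in a vertical strip of width one is zero.

### 2.1 Canonical solutions

For $\sigma=\pm1$, let $\Omega^\sigma=\{|\arg(\sigma\lambda-R)|<3\pi/4\}$.

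**Lemma 4.** *Let $\omega$ be a branch of $\sqrt{-\lambda}$ on $\Omega^\sigma$. For every large $R$, the equations (5) for $0\le j<N$, together with $m_N(\lambda)=m_0(\lambda-1)$, have a unique holomorphic solution on $\Omega^\sigma$ with $|m_j-\omega|\le1$. It satisfies $m_j=\omega+O(1/\omega)$.*

*Proof.* For bounded holomorphic $h$ on $\Omega^\sigma$, the equation $\phi(\lambda)+\phi(\lambda+\sigma)=h(\lambda)$ has the solution

$$\phi(\lambda)=h(\lambda)-\frac1{2i}\int_\Gamma\frac{h(\lambda+\sigma t)}{\sin\pi t}\,dt .$$

Here $\Gamma$ consists of the two rays $\frac12+e^{\pm i\pi/4}[0,\infty)$, oriented upward. To check the formula, shift $\Gamma$ by $1$ and take the residue at $t=1$. By (∗), this is the only bounded solution. The solution operator is bounded, uniformly in $R$, in both norms $\sup|h|$ and $\sup|\omega h|$.

With $\rho_j=m_j-\omega$, our equations become

$$\rho_j+\rho_{j+1}=\frac{e_j+(w_j+\rho_j)(w_j-\rho_{j+1})}{\omega},\qquad \rho_N(\lambda)-\rho_0(\lambda-1)=\omega(\lambda-1)-\omega(\lambda).$$

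Since $N$ is odd, the alternating sum of the first $N$ left sides is $\rho_0+\rho_N$. The operator above therefore inverts the linear system on the left. On the ball $\sup|\rho_j|\le1$, the right sides have size and Lipschitz constant $O(R^{-1/2})$, so the contraction principle applies. The weighted bound gives $\rho_j=O(1/\omega)$. ∎

This construction, and the construction of $Y_\pm,X_\pm$ below, is holomorphic in complex $w$ and continuous in $e$. The estimates are uniform on bounded sets of $(e,w)$.

We have $M(1,m_N)^T=\mu\,(1,m_0)^T$, where $\mu=\prod(w_j-m_{j+1})\sim(-\omega)^N$. In $|\arg\sigma\lambda|\le2\pi/3$, equation (5) and Cauchy's estimate for $d\rho_0/d\lambda$ give

$$\mu^2=\prod(e_j-\lambda)\prod\frac{m_{j+1}-w_j}{m_j+w_j}
=\prod(e_j-\lambda)\cdot\frac{\omega(\lambda-1)}{\omega(\lambda)}\,e^{-x/\omega+O(\omega^{-3})}. \tag{6}$$

Let $k=\sqrt{-\lambda}$ and $\ell=\sqrt\lambda$ be the principal branches, and put

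$$D(\lambda)=\prod\Gamma(e_j-\lambda)^{-1},\qquad \widetilde D(\lambda)=\prod\Gamma(1+\lambda-e_j).$$

With multiplicities, the zeros of $D$ are the $e_n$ with $n\ge0$, and the poles of $\widetilde D$ are the $e_n$ with $n<0$.

Write $m_\pm$ for the function $m_0$ obtained from $\omega=\mp k$, and $n_\pm$ for the one obtained from $\omega=\pm i\ell$. There are unique vectors $Y_\pm=y_\pm(1,m_\pm)^T$ and $X_\pm=\chi_\pm(1,n_\pm)^T$ such that

$$\begin{aligned}
M(\lambda)Y_\pm(\lambda-1)&=\pm Y_\pm(\lambda),& y_\pm&=(D/2k)^{1/2}e^{\mp xk}\,(1+O(1/k)),\\
M(\lambda)X_\pm(\lambda-1)&=(\mp i)^NX_\pm(\lambda),& \chi_\pm&=(\widetilde D/2\ell)^{1/2}e^{\pm ix\ell}\,(1+O(1/\ell)).
\end{aligned}\tag{7}$$

The asymptotics hold in $|\arg(-\lambda)|\le2\pi/3$ and $|\arg\lambda|\le2\pi/3$, respectively. The square roots are positive far out on the corresponding real half-axis.

Indeed, by (6) the leading terms satisfy the required scalar recurrences up to factors $1+O(|\lambda|^{-3/2})$. The product of these factors over the points $\lambda+\sigma n$, $n\ge0$, converges and is $1+O(|\lambda|^{-1/2})$. Uniqueness holds because a periodic function tending to $1$ is constant.

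The recurrences extend $Y_\pm$ to entire functions, real on $\mathbb R$. They extend $X_\pm$ meromorphically, with poles only at the $e_n$, $n<0$. Writing $\phi^\#(\lambda)=\overline{\phi(\bar\lambda)}$, we have $X_-=X_+^\#$. Also

$$\det(Y_+,Y_-)=D,\qquad\det(X_+,X_-)=-i\widetilde D, \tag{8}$$

because in each case the ratio of the two sides is periodic and tends to $1$.

### 2.2 The connection matrix

For a polynomial $P$ of degree $d$, put $P^*(z)=z^d\,\overline{P(1/\bar z)}$. Let $z=e^{2\pi i\lambda}$.

**Proposition 5.** *There are a constant $c=c(e)\ne0$ and monic polynomials $P_\pm$ of degree $g$, continuous in $(e,w)$, such that*

$$Y_\pm=p_\pm X_\pm+p_\pm^\#X_\mp,\qquad p_\pm=c\,e^{-i\pi N\lambda/2}P_\pm^*(z). \tag{9}$$

*The product $Q=P_+P_-$ satisfies*

$$zQ+\Delta(0)Q^*=\Delta. \tag{10}$$

*Proof.* Reality gives the first formula in (9) with some coefficients $p_\pm$. By (7), the functions $p_\pm e^{i\pi N\lambda/2}$ are periodic. They are holomorphic for large $\operatorname{Re}\lambda$, so they are holomorphic functions of $z\ne0$. Euler's reflection formula gives

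$$iD/\widetilde D=c^2e^{-i\pi N\lambda}\,\Delta(z)/\Delta(0)$$

for a constant $c$.

Both sets of asymptotics in (7) hold at the two ends of a vertical strip. At the upper end $k=-i\ell$, so $p_\pm\sim(iD/\widetilde D)^{1/2}$. For the appropriate sign of $c$, it follows that $p_\pm e^{i\pi N\lambda/2}\to c$ as $z\to0$. At the lower end, Cramer's rule bounds these functions by $|z|^{N/2+o(1)}$. They are therefore polynomials of degree at most $g$, which proves (9).

Taking determinants gives $p_+p_--p_+^\#p_-^\#=iD/\widetilde D$, that is,

$$Q^*-(\bar c/c)^2zQ=\Delta/\Delta(0).$$

The leading coefficients show that $-(\bar c/c)^2=1/\Delta(0)$, and (10) follows. ∎

**Lemma 6.**

*(i) Along a real solution, $Y_\pm'=UY_\pm$, and $P_\pm$ are constant, also across poles.*

*(ii) The polynomials $P_\pm$ do not change if another index replaces $0$ as the base index of the construction. The symmetry $w(x)\mapsto-w(-x)$ exchanges $P_+$ and $P_-$.*

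*(iii) For nonresonant $e$, the data $x,P_+,P_-$ determine $w\in\mathbb R^N$.*

*Proof.* (i) By (4), $Y_+'-UY_+$ satisfies the same recurrence as $Y_+$. So it equals $\phi_1Y_++\phi_2Y_-$, with $\phi_1$ periodic, $\phi_2$ antiperiodic, and both entire. The asymptotics (7) can be differentiated in $x$ by Cauchy's estimate. They give $\phi_1=O(1/k)$ and $\phi_2=O(e^{C|k|})$. Hence $\phi_1=0$, and $\phi_2=0$ by (∗).

The same argument applies to $Y_-$ and $X_\pm$, and to complex $x$. Thus $(X_+,X_-)^{-1}(Y_+,Y_-)$ is constant along any path avoiding the poles.

(ii) By uniqueness, the canonical solutions for base index $1$ are $\pm F_0^{-1}Y_\pm$ and $\mp iF_0^{-1}X_\pm$. So $p_\pm$ change only by constant factors. The symmetry changes the signs of $w$, $x$, $\omega$ and all slopes, and so exchanges the labels $\pm$.

(iii) Suppose $w$ and $\hat w$ have the same data. Write $Y=(Y_+,Y_-)$ and $X=(X_+,X_-)$. Then $S=Y\hat Y^{-1}=X\hat X^{-1}$. The first expression is holomorphic off $\{e_n\}_{n\ge0}$ and the second off $\{e_n\}_{n<0}$, so $S$ is entire.

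By (7), in all directions $S=K(I+O(1/\omega))K^{-1}$, where $K=\left(\begin{smallmatrix}1&1\\ \omega&-\omega\end{smallmatrix}\right)$. Liouville's theorem gives $S=\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$ with $s$ constant. Since $s=m_+-\hat m_+\to0$, we get $Y=\hat Y$, and hence $M=\hat M$.

The image of $M(e_0)$ is the line of slope $-w_0$, so $w_0=\hat w_0$. Cancel $F_0$ and repeat. ∎

Call a polynomial *stable* if its zeros lie in $|z|\le1$, and *strictly stable* if they lie in $|z|<1$.

**Lemma 7.** *For nonresonant $e$, $\mathcal P(e)$ is the set of pairs of stable monic polynomials of degree $g$ satisfying (10). For such a pair, every zero of $Q$ on the unit circle is simple and is one of the $z_j$.*

*Proof.* With $t_j=Q(z_j)/\Delta'(z_j)$, we have

$$C(z):=\frac{2zQ}{\Delta}-1=\sum t_j\frac{z+z_j}{z-z_j}.$$

Equation (10) says that $\operatorname{Re}C=0$ on the circle, that is, that the $t_j$ are real.

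If in addition $Q$ is stable, then $C=(B-1)/(B+1)$, where $B=zQ/(\Delta(0)Q^*)$ has modulus less than $1$ in the disc. So $\operatorname{Re}C<0$ there, and $t_j\ge0$. Conversely, if all $t_j\ge0$, then $\operatorname{Re}C>0$ for $|z|>1$, so $Q\neq0$ there.

Finally, a zero of $Q$ on the circle is a zero of $Q^*$ of the same order. By (10), it is a zero of $\Delta$ of at least that order. ∎

## 3. Regularity on a half-line implies stability

We use standard Weyl theory [T, Chapter 9], together with two classical facts about Schrödinger operators on $[x_0,\infty)$.

* An operator that is bounded below is limit point at infinity [H].
* The Weyl function satisfies $m(\lambda)=-k+o(1)$ as $\lambda\to\infty$ in closed nonreal sectors [At].

For an operator that is bounded below, $m$ is holomorphic and $O(|\lambda|)$ far out in a sector around the negative axis. By Phragmén–Lindelöf, the second fact then holds in $|\arg(-\lambda)|\le3\pi/4$.

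**Proposition 8.** *Suppose a real solution has no poles on $[x_0,\infty)$. Then $m_+$ is the Weyl function of $L_0$, the function $y_+(\lambda,\cdot)$ lies in $L^2(x_0,\infty)$ for every $\lambda$, and $P_+$ is stable. The corresponding statements hold at $-\infty$ for $m_-$, $y_-$ and $P_-$.*

*Proof.* We have $L_j\ge e_j$. Let $\psi$ be the $L^2$ solution of $L_j\psi=\lambda\psi$, for $\lambda\notin[e_j,\infty)$. For real $\eta\in C_c^\infty(x_0,\infty)$,

$$\|A_j(\eta\psi)\|^2=(\operatorname{Re}\lambda-e_j)\|\eta\psi\|^2+\|\eta'\psi\|^2 .$$

So $A_j\psi$ is the $L^2$ solution for $L_{j+1}$. The Weyl functions $\psi'/\psi$ therefore satisfy (5) and $m_N(\lambda)=m_0(\lambda-1)$. By the uniqueness in Lemma 4, the Weyl function of $L_0$ is $m_+$.

Consequently, for nonreal $\lambda$,

$$\operatorname{Im}(y_+'\bar y_+)(x_0)=\operatorname{Im}\lambda\int_{x_0}^\infty|y_+|^2 . \tag{11}$$

Since $Y_+$ is entire and real on $\mathbb R$, Fatou's lemma gives $y_+\in L^2$ for real $\lambda$ as well.

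Fix $\lambda$ in the upper half-plane. Apply (11) at $\lambda+n$ and let $n\to+\infty$. By (7) and (9), the left side is a positive multiple of $|p_+(\lambda)|^2-|p_+^\#(\lambda)|^2+o(1)$. Hence

$$|z|^{1/2}|P_+(z)|\le|P_+^*(z)|\qquad(0<|z|<1).$$

A zero of $P_+^*$ in the open disc would therefore be a zero of $P_+$, and by (10) a zero of $\Delta$. This is impossible, so $P_+$ is stable. The statements at $-\infty$ follow by symmetry. ∎

## 4. Stability prevents blow-up

Say that $(e,w)$ is *Herglotz at $j$* if, with $j$ as base index, $\pm\operatorname{Im}m_\pm\ge0$ in the upper half-plane.

**Proposition 9.** *Let $P_\pm$ be stable. Suppose that for every $n\ge j$, the number $e_n$ differs from all $e_i$ with $i<j$, and that $I_j(e_n)$ is even. Then $(e,w)$ is Herglotz at $j$.*

*Proof.* Take $j=0$. By hypothesis, at each zero of $D$ the vectors $X_\pm$ are holomorphic and $\widetilde D>0$. For $v\in\mathbb R^2$, put

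$$G_v=\frac{(v\cdot Y_+)(v\cdot Y_-)}{D}.$$

*The poles of $G_v$ are simple, with negative residues.* Let $\lambda_0$ be a zero of $D$. Divide $p_\pm$ and $Y_\pm$ by the highest power of $\lambda-\lambda_0$ dividing $p_\pm$, and divide $D$ by the product of these two powers. This leaves $G_v$ unchanged, so we may assume $p_\pm(\lambda_0)\ne0$.

For real $\lambda$, (8) and (9) give $D=2\widetilde D\operatorname{Im}(p_+p_-)$. Stability gives

$$\frac{d}{d\lambda}\arg p_\pm=-\frac{\pi N}2+2\pi\sum_{P_\pm(\zeta)=0}\operatorname{Re}\frac{-\bar\zeta z}{1-\bar\zeta z}\le-\frac{\pi N}{2}+\pi g<0 .$$

The division by real factors does not affect this inequality.

If $D$ still vanishes at $\lambda_0$, then $\bar p_-=\gamma p_+$ there, for some real $\gamma\ne0$. At $\lambda_0$ we then have

$$Y_-=\gamma Y_+,\qquad \frac{dD}{d\lambda}=2\widetilde D\,\gamma|p_+|^2\,\frac{d}{d\lambda}\arg(p_+p_-).$$

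So the zero is simple, and the residue $\gamma(v\cdot Y_+)^2/(dD/d\lambda)$ is at most $0$.

*Growth.* Take circles $|\lambda|=r\to\infty$ that stay a fixed distance from all the $e_n$. On them, $G_v=O(|\lambda|^{1/2})$. In the left half-plane this is (7). In the first quadrant it follows from (7) and (9), because $|\Delta(z)|$ is bounded below and

$$|z|^{1/2}e^{2|x|\operatorname{Im}\ell}=e^{-2\operatorname{Im}\ell\,(\pi\operatorname{Re}\ell-|x|)}\le1 .$$

The fourth quadrant follows by conjugation.

*Conclusion.* Integrating $G_v(\zeta)/((\zeta-\lambda)(\zeta-\bar\lambda))$ over these circles gives

$$\frac{\operatorname{Im}G_v(\lambda)}{\operatorname{Im}\lambda}=-\sum_{\lambda_0}\frac{\operatorname{Res}_{\lambda_0}G_v}{|\lambda_0-\lambda|^2}\ge0 .$$

For $v=(s,1)$ and $\operatorname{Im}\lambda>0$, this reads

$$|s+m_-|^2\operatorname{Im}m_+\ge|s+m_+|^2\operatorname{Im}m_-\qquad\text{for all }s\in\mathbb R .$$

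If the two imaginary parts were nonzero and of the same sign, one Poisson kernel would dominate another. Both have mass one, so $m_+=m_-$, contradicting $D\ne0$. In the remaining cases the inequality forces $\operatorname{Im}m_+\ge0\ge\operatorname{Im}m_-$. This holds wherever $m_\pm$ are finite, which also excludes poles in the upper half-plane. ∎

**Proposition 10.** *Consider a sequence of data $(e,w)$ with $e_0,\dots,e_{N-1}$ bounded, and numbers $R\to\infty$ such that $w/R\to\hat w$ and $x/R\to0$. If all these data are Herglotz at $j$ and at $j+1$, then $\hat w_j=0$.*

*Proof.* We show that $m_\pm(R^2\lambda)/R\to\mp k$ at any Herglotz index, which we may take to be $0$. Then (5) gives $(\hat w_j-k)(\hat w_j+k)=\lambda$, so $\hat w_j=0$.

By normality, a subsequence of $m_\pm(R^2\lambda)/R$ converges locally uniformly in the upper half-plane. Call the limits $\hat m_\pm$; a priori they may be identically $\infty$. Let $\hat M$ be the matrix $M$ with $w=\hat w$ and with $e_0,\dots,e_{N-1}$ replaced by $0$. The shift in (7) rescales to $R^{-2}$, so $\hat m_\pm$ are slopes of eigenlines of $\hat M$.

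Put $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Conjugation by $\operatorname{diag}(1,k)$ turns $\hat F_j$ into $-kJ+\hat w_jI+O(1/k)$. Since $\sum\hat w_j=0$, it turns $\hat M$ into $-k^NJ+O(k^{N-2})$. Therefore:

* $\hat M_{11}$ and $T=\operatorname{tr}\hat M$ have degree at most $g-1$;
* $\hat M_{12}=-(-\lambda)^g+\text{lower terms}$, so $\hat m_\pm\not\equiv\infty$;
* the two eigenlines have slopes asymptotic to $\mp k$.

The signs of the imaginary parts give $\hat m_\pm\sim\mp k$ along the imaginary axis. Thus $\mu_\pm=\hat M_{11}+\hat M_{12}\hat m_\pm$ are the two roots of $\mu^2-T\mu+\lambda^N=0$, and they are holomorphic in the upper half-plane.

*We claim that $T=0$.* Let $h=\log|\mu_+/\mu_-|$, extended by $h(\bar\lambda)=h(\lambda)$. It is continuous on $\mathbb C\setminus\{0\}$ and vanishes on $E=\{\lambda>0:T^2\le4\lambda^N\}$. At every other real $\lambda\neq0$ the roots are real and distinct, so $h$ is harmonic off $E\cup\{0\}$. At infinity $T^2/\lambda^N=O(|\lambda|^{-3})$, so $h=O(|\lambda|^{-3/2})$.

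Since $\mu_\pm$ are algebraic, $h=c_0\log|\lambda|+O(1)$ near $0$. Changing the sign of $h$ if necessary, assume that it is bounded below. Then $\max(-h,0)$ is bounded and subharmonic on $\mathbb C\setminus\{0\}$, and it tends to $0$ at infinity. Hence $h\ge0$.

As a function of $k$ in the right half-plane, $h$ is now nonnegative, harmonic and $O(|k|^{-3})$. Harnack's inequality $h(k)\ge h(1)/k$, valid for $k\ge1$, forces $h=0$. So $\mu_+/\mu_-$ is constant, equal to $-1$, and $T=0$.

It follows that $\mu_\pm=\pm k^N$ and $\hat m_+-\hat m_-=2k^N/\hat M_{12}$. This is a nonconstant Herglotz function, so its modulus at $iy$ is at least $c_1y$ for small $y>0$. Hence $\hat M_{12}$ vanishes at $0$ to order at least $g-\frac12$, and so $\hat M_{12}=-(-\lambda)^g$.

Then $\hat m_\pm=\mp k+s(\lambda)$, where $s=\hat M_{11}/(-\lambda)^g$ is a polynomial in $1/\lambda$ without constant term. The Herglotz inequalities give $|\operatorname{Im}s|\le|k|$ in the upper half-plane, so $s=0$. ∎

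Taking $R=|w|$ and arguing by contradiction, we obtain the basic estimate:

$$|w|\le C(1+|x|)\qquad\text{whenever }(e,w)\text{ is Herglotz at every index}. \tag{12}$$

The constant is uniform for bounded $e_0,\dots,e_{N-1}$.

## 5. Theorem 1 when all $\alpha_j>0$

In this case $I_j(e_n)=0$ for $n\ge j$. By Proposition 9, the bound (12) holds whenever $P_\pm$ are stable. Since $P_\pm$ are first integrals, initial data with stable $P_\pm$ generate a pole-free solution on all of $\mathbb R$.

A solution with finitely many real poles has stable $P_\pm$, by Proposition 8. It is therefore pole-free, and its invariants lie in $\mathcal P(e)$. This proves (b) and (c). Injectivity in (a) is Lemma 6(iii).

For surjectivity, we fix $e_0$ and let the other parameters vary. Let $\mathcal S\subset\mathbb C^g$ be the connected open set of strictly stable monic polynomials of degree $g$. Let $\mathcal U$ be the set of $(e,w)$ with

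$$e_0<e_1<\dots<e_{N-1}<e_0+1,\qquad\sum w_j=0,\qquad P_\pm\in\mathcal S .$$

This is an open subset of $\mathbb R^{4g}$. Consider the continuous map $\mathcal U\to\mathcal S^2\subset\mathbb R^{4g}$ given by $(P_+,P_-)$.

*A pair in $\mathcal S^2$ determines $e$ continuously.* The function $B=zQ/Q^*$ is a Blaschke product of degree $N$. So $B(z)=B(z_0)$ has $N$ distinct solutions, all on the circle. By (10), these must be the $z_j$.

*The image is open.* The map is injective, by the previous paragraph and Lemma 6(iii). Invariance of domain applies.

*The image is closed.* If a sequence of images converges in $\mathcal S^2$, its parameters converge to a strictly increasing $e$. By (12), a subsequence of the vectors $w$ converges as well.

*The image is nonempty.* Take $\alpha_j=1/N$ and $w_j=x/(2N)$. This solution is pole-free, so $P_\pm$ are stable. Lemma 11 below, whose proof is independent of this section, gives $P_\pm(z_j)\neq0$ for all $j$. By Lemma 7, $P_\pm\in\mathcal S$.

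Thus the map is onto $\mathcal S^2$, and every pair in $\mathcal P(e)$ with all $t_j>0$ is attained. Any other pair in $\mathcal P(e)$ is a limit of such pairs, by continuity of the zeros of $Q$ in $t$. By (12) it is attained too. ∎

## 6. Theorem 1 for general parameters

Let $\varphi_j=\exp(-\int w_j)$, defined near $+\infty$ or near $-\infty$.

**Lemma 11.** *Let $e$ be nonresonant, and let $w$ have finitely many real poles. If $P_\pm(z_j)\ne0$, then $\varphi_j$ is square integrable near $\pm\infty$. If $P_\pm(z_j)=0$, then $1/\varphi_j$ is, and hence $\varphi_j$ is not. If $\alpha_j>0$, then $f_j$ has sign $\pm\varepsilon_j^\pm$ near $\pm\infty$.*

*Proof.* It suffices to treat $j=0$ and $+\infty$. We have $Y_+(e_0)=F_0(e_0)V$, where $V$ is the value at $e_0$ of the solution $Y_+$ for base index $1$. By (8), $V\ne0$. By (9), $Y_+(e_0)=0$ exactly when $P_+(z_0)=0$.

If $Y_+(e_0)\ne0$, it has slope $-w_0$, so $y_+(e_0,\cdot)$ is a multiple of $\varphi_0$. Otherwise $V\in\ker F_0(e_0)$ has slope $w_0$, so its first component is a multiple of $1/\varphi_0$. Proposition 8 gives the first two assertions.

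Now let $\alpha_0>0$. At a zero of $f_0$ where $w$ is regular, $f_0'=\alpha_0$. So $f_0$ eventually has constant sign. Put $E=\exp\int\alpha_0/f_0$ and $W=\varphi_0^2E'$. By (1), $W'=-\alpha_0\varphi_0^2E<0$.

If $f_0>0$, then $W>0$ and $E$ increases, so $\int^\infty\varphi_0^2<\infty$. If $f_0<0$, then $E'\le-c_1\varphi_0^{-2}$ for some $c_1>0$. Since $E>0$, this gives $\int^\infty\varphi_0^{-2}<\infty$. ∎

For $\alpha_j\neq0$, the Bäcklund transformation $s_j$ of Adler [Ad] exchanges $e_j$ and $e_{j+1}$, periodically in $j$, and sets

$$\tilde w_j=w_j-\alpha_j/f_j,\qquad\tilde w_{j+1}=w_{j+1}+\alpha_j/f_j .$$

Direct substitution shows that it is an involution on solutions, that $\tilde F_j\tilde F_{j+1}=F_jF_{j+1}$, and that $\tilde u_i=u_i$ for $i\not\equiv j+1\pmod N$.

Take $j$ as base index. The uniqueness in Lemma 4 shows that the canonical solutions are unchanged, so $s_j$ preserves $P_\pm$. It also preserves finiteness of the set of real poles, since $f_j$ has at most one zero in each interval free of poles of $w$.

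A nonresonant sequence $e$ has finitely many inversions modulo the period, and exchanging a descent removes one. So $e$ is reached from an increasing sequence by finitely many transformations $s_j$, each applied when $\alpha_j>0$. Part (a) now follows from Section 5. We prove (b) by induction along these steps.

**The recursion for $\nu_j$.** For $a\in\mathbb Z$, let $d(a)=\lceil m/2\rceil$, where $m\ge0$ and $m(m+1)=a(a+1)$. Then

$$d(a)=d(-1-a),\qquad d(a+1)-d(a-1)=\operatorname{sgn}(2a+1).$$

At a real point $x_0$, let $a,b,\tilde a$ be the residues of $w_j,w_{j+1},\tilde w_j$. The contribution of $x_0$ to $\nu_j-\nu_{j+2}+\tilde\nu_{j+1}-\nu_{j+1}$ is

$$\delta=d(a)-d(b-1)+d(\tilde a-1)-d(b).$$

By (1), $b(b+1)=a(a-1)$, so $b=a-1$ or $b=-a$ (compare [V]). Using $f_j'=f_j(w_{j+1}-w_j)+\alpha_j$, we find three cases.

* If $b=a-1$, then $f_j$ has a simple pole of residue $2a-1$. Here $\tilde a=a$ and $\delta=\operatorname{sgn}(2a-1)$.
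* If $b=-a$ and $f_j(x_0)\ne0$, then $a=\tilde a=0$ and $\delta=0$.
* If $b=-a$ and $f_j(x_0)=0$, then $(2a+1)f_j'(x_0)=\alpha_j$. Here $\tilde a=-1-a$ and $\delta=\operatorname{sgn}(2a+1)$.

So poles remain simple with integer residues. In every case, $\delta$ is half the jump of $\operatorname{sgn}f_j$ at $x_0$. Sum over $x_0$ and use Lemma 11. Since $P_+$ and $P_-$ cannot both vanish at $z_j$, we obtain

$$\nu_j-\nu_{j+2}+\tilde\nu_{j+1}-\nu_{j+1}=\tfrac12(\varepsilon_j^++\varepsilon_j^-)=\mathbf 1_{t_j>0}. \tag{13}$$

**The right side of (3) obeys the same recursion.** It is unchanged by $s_j$ at indices $\not\equiv j+1$. To check (13), consider a value $e_n$ with $n\ge j$ and $t_n>0$. Let $p\in\{0,1\}$ be the parity of $I_j(e_n)$, and put $p'=1-p$. The contributions of this value are as follows.

| Value | $\nu_j$ | $\nu_{j+2}$ | $\tilde\nu_{j+1}$ | $\nu_{j+1}$ |
|---|---|---|---|---|
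| $n\ge j+2$, $e_n>e_{j+1}$ | $p$ | $p$ | $p$ | $p$ |
| $n\ge j+2$, $e_j<e_n<e_{j+1}$ | $p$ | $p'$ | $p'$ | $p$ |
| $n\ge j+2$, $e_n<e_j$ | $p$ | $p$ | $p'$ | $p'$ |
| $e_{j+1}$ | $p$ | $0$ | $0$ | $p$ |
| $e_j$ | $p$ | $0$ | $p'$ | $0$ |

Only the last row contributes to the left side of (13), and it contributes $1$. This proves (b).

**Part (c).** A nonzero residue $a$ of $w_j$ makes $d(a)$ or $d(a-1)$ positive. So $w$ is pole-free exactly when all $\nu_j$ vanish. As $j$ increases from $-\infty$ to $n$, the number $I_j(e_n)$ increases from $0$ in steps of at most $1$. It is even for all $j\le n$ exactly when $I_n(e_n)=0$, that is, when $n$ is a record. ∎

## 7. Proof of Theorem 2

**(a)** Take $j=0$. By Proposition 8, the Weyl matrix of $L_0$ is $(Y_+Y_-^T+Y_-Y_+^T)/(2D)$. The spectrum is its set of singularities. The zeros $e_n$, $n\ge0$, of $D$ are simple. Such a zero is a pole of the Weyl matrix exactly when both vectors $Y_\pm(e_n)$ are nonzero. By (9), this means $t_n>0$.

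**(b)** It suffices to treat $+\infty$. The asymptotics imply $\varphi_j\in L^2$, so necessity follows from Lemma 11.

For sufficiency, we show that $f_j=x/N+O(1)$. This gives $w_j=x/(2N)+O(1)$, then $w_j'=O(x)$ by (1), and then the formula for $u_j$. Bäcklund transformations preserve the estimate for $f_j$, so we may assume that all $\alpha_j>0$. By Lemma 11, all $f_j$ are positive for large $x$.

Put $r_j=Nf_j/x$, so that $\sum r_j=N$, and define

$$H=-\sum\log r_j=\sum(r_j-1-\log r_j),\qquad K=\sum\Big(\frac1{r_j}-1\Big)=\sum\frac{(r_j-1)^2}{r_j}.$$

Then $K\ge H\ge0$. From $(\log f_j)'=w_{j+1}-w_j+\alpha_j/f_j$ we get $xH'=N-N\sum\alpha_j/r_j$. This is negative when $H$ is large. So $H$ is bounded, the $r_j$ are bounded away from $0$, and $r_j=1+O(\sqrt H)$.

Choose periodic constants $c_j$ with $c_j-c_{j-1}=\alpha_j-1/N$ and $\sum c_j=0$. Then

$$\sum c_j(\alpha_j+\alpha_{j+1})=\sum c_j\Big(\frac2N+c_{j+1}-c_{j-1}\Big)=0 .$$

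Put $\widetilde H=H-\sum c_j/(f_jf_{j+1})$. Using $w_{j+2}-w_j=f_{j+1}-f_j$, we compute

$$\widetilde H'=-\frac Kx+\sum\frac{c_j}{f_jf_{j+1}}\Big(\frac{\alpha_j}{f_j}+\frac{\alpha_{j+1}}{f_{j+1}}\Big).$$

The two vanishing sums give

$$\widetilde H=H+O(x^{-2}\sqrt H),\qquad\widetilde H'=-K/x+O(x^{-3}\sqrt H).$$

Since $K\ge H$, we first get $(x\widetilde H)'\le O(x^{-2})$, and so $H=O(1/x)$. Then $K=2H(1+O(x^{-1/2}))$, and $Z=x^2\widetilde H$ satisfies $|Z'|\le Cx^{-3/2}(1+|Z|)$. Hence $Z$ is bounded. Thus $H=O(x^{-2})$, which gives $f_j=x/N+O(1)$.

**(c)** Again we treat $+\infty$. By Proposition 8, a pole-free solution is Herglotz at every index. So (12) gives $w_j=O(x)$, and hence $u_j=O(x^2)$.

Let $m_j(\lambda,x)$ be the Weyl function of $L_j$ on $[x,\infty)$. The half-line spectrum is discrete and bounded below, so its lowest Dirichlet eigenvalue tends to infinity with $x$. On any bounded real interval of $\lambda$, and for large $x$, the function $m_j$ is therefore finite and increasing in $\lambda$. It is also $O(x)$, since otherwise the solution of $m_j'+m_j^2=u_j-\lambda$ would blow up nearby.

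For $\lambda\notin\{e_n\}$, (5) shows that $m_j+w_j$ and its reciprocal are both $O(x)$. The logarithmic $x$-derivative of $m_j+w_j$ is $m_{j+1}-m_j$. Hence $\int^x(m_{j+1}-m_j)=O(\log x)$.

Combine this with $m_{j+N}(\lambda)=m_j(\lambda-1)$ and monotonicity in $\lambda$. We obtain a single function $S$ such that $\int^xm_j(\lambda,\cdot)=S(x)+O(\log x)$ for every $j$ and every real $\lambda$.

By Lemma 11, $w_j=-m_j(e_j)$ if $\varepsilon_j^+=1$, and $w_j=m_{j+1}(e_j)$ otherwise. So $\int^xw_j=-\varepsilon_j^+S+O(\log x)$. Summing over $j$ and using $\sum w_j=x/2$ determines $S$. ∎

## 8. Proof of Theorem 3

We use two known facts. First, every real solution of (2) with $b=0$ that tends to $0$ at $+\infty$ is a Clarkson–McLeod solution [BCHM]. Second, by [XXZ, Theorem 1.1], as $\xi\to-\infty$:

* if $0<\kappa/\kappa^*<1$, then $q\sim-2\xi/3$;
* if $\kappa=\kappa^*$, then $q\sim-2\xi$;
* otherwise $q=-\frac23\xi+2\xi/(2\cos\vartheta(\xi)+1)+O(1/\xi)$ away from the singularities of this expression, where $\vartheta\sim\xi^2/\sqrt3$.

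By (2), the zeros of $q$ are double and its poles are simple, with residue $\pm1$. So $q$ changes sign exactly at its poles. In the third case it therefore has infinitely many real poles.

From now on, let $0<\kappa/\kappa^*\le1$. Then $q$ has finitely many real zeros and poles. Put $\theta=\frac12-\alpha$ and $(e_0,e_1,e_2)=(0,0,\theta)$, and define

$$w_0+w_1=f_0=-\frac{q(x/\sqrt2)}{\sqrt2},\qquad w_1-w_0=\frac{f_0'}{f_0},\qquad w_2=\frac x2-f_0 .$$

This is a real solution of (1) with finitely many real poles, all simple. By Proposition 8, $P_\pm$ are stable. The poles of $q$ correspond to those of $w_2$, with the same residues.

**The case $\theta<1$.** Let $j=2$ or $j=3$. The sets $\{e_i\}_{i<j}$ and $\{e_n\}_{n\ge j}$ are disjoint. The integers among the $e_i$ with $i<j$ occur in equal pairs, and the nonintegers among them are smaller than every $e_n$ with $n\ge j$. So $I_j(e_n)$ is even for $n\ge j$.

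By Proposition 9, the solution is Herglotz at $2$ and at $3$ at every regular real point. Let $x$ tend to any real $x_0$, and apply Proposition 10 with $R=|x-x_0|^{-1}$. It shows that $w_2$ has residue $0$ at $x_0$. Hence $q$ is pole-free.

**The case $\theta>1$.** We use induction on $r=\lfloor\theta\rfloor$. Let $n^\pm$ be the number of real poles of $q$ with residue $\pm1$. Then $n^+$ counts the double poles of $u_2$, and $n^-$ counts those of $u_0=u_3-1$.

Apply $s_2$ and then $s_3$. This leaves $u_2$ unchanged and gives $(e_2,e_3,e_4)=(1,1,\theta)$. Renumber from the index $2$ and subtract $1$ from $e$. We obtain a solution with parameters $(0,0,\theta-1)$ and finitely many real poles, for which

$$\tilde u_0=u_2-1,\qquad \tilde f_0=\frac{f_0f_2^2}{f_0f_2+1-\theta}\not\equiv0 .$$

Near $+\infty$, the function $\rho=f_0'/f_0$ is finite and satisfies $\rho'+\rho^2/2=O(x^2)$, by (2). Hence $\rho=O(x)$ and $f_2=O(x)$, so $\tilde f_0\to0$. The new solution is therefore a Clarkson–McLeod solution with parameter $\alpha+1$ and finitely many real poles. By induction,

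$$n^+=\tilde n^-=\lceil(r-1)/2\rceil=\lfloor r/2\rfloor .$$

Finally, $q$ is positive near $-\infty$. Near $+\infty$ it has the sign of $\Gamma(1-\theta)$, which is $(-1)^r$. Counting sign changes gives $n^--n^+=1$ for odd $r$, and $n^-=n^+$ for even $r$. So $n^-=\lceil r/2\rceil$. ∎
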